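\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Bohr-Sommerfeld phases for\\ multiple and tangential avoided crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{Adiabatic evolution through a crossing}

Our guiding example is the equation
\begin{equation}\label{adia}
hD_tX=A_\mu(t)X,\qquad D_t=\frac1i\frac{d}{dt},
\end{equation}
on a compact interval. The $N\times N$ Hermitian matrix $A_\mu(t)$ is smooth in $t$ and in a parameter $\mu\in\R^d$. We want its scattering matrix modulo $O(h^\infty)$, uniformly for $\mu$ in a fixed neighbourhood of $0$. What is known depends on how the eigenvalues of $A_0(t)$ meet.

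\begin{enumerate}
\item \emph{Two eigenvalues cross transversally.} The Landau-Zener formula applies \cite{Ha,Jo,CLP}, and there is a normal form to all orders \cite{CV1}. Colin de Verdi\`ere \cite{CV} solved the global problem by attaching a Bohr-Sommerfeld phase to each cycle formed by the eigenvalue curves.

\item \emph{Two eigenvalues have a contact of order $m\ge2$.} For a coupling of size $\varepsilon$, Watanabe \cite{Wa} treats the regime $\varepsilon\gg h^{m/(m+1)}$ in the analytic case. Higuchi \cite{Hi} treats $\varepsilon\ll h^{m/(m+1)}$. Higuchi and Watanabe \cite{HW} combine several crossings, each in one of these regimes, and point out that the case $\varepsilon\sim h^{m/(m+1)}$ has not been treated.

\item \emph{Three or more eigenvalues meet.} Matrices that are affine in $t$ have been much studied in physics \cite{BE,Sh}. Fermanian Kammerer and Rousse \cite{FR} analyse a particular symmetric triple crossing to leading order. We know of no general uniform result.
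\end{enumerate}

This paper extends the theory of \cite{CV} to all three cases. For (\ref{adia}) we only assume that the discriminant of $A_0(t)$ has zeros of finite order, none of them at the ends of the interval. No relation between $\mu$ and $h$ is imposed.

\subsection{Coupled Schr\"odinger operators}

The same question arises for the eigenvalues of $-h^2\frac{d^2}{dx^2}+V_\nu(x)$ with a Hermitian potential. Transversal crossings of two modes are covered by \cite{CV}. For tangential crossings of two modes with a coupling of size $O(h)$, the leading terms of the transfer matrix are computed in \cite{AFH}, and in \cite{HLT} for pseudodifferential systems. We obtain quantization rules to all orders for any number of modes, with a coupling that need not tend to $0$ with $h$.

\subsection{Setting and results}

Let $\hat H_\mu$ be a self-adjoint $N\times N$ matrix of semi-classical pseudodifferential operators ($\Psi$DOs) on $\R$, smooth in $\mu$, with principal symbol $H_\mu(x,\xi)$. We study the microlocal solutions of
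\begin{equation}\label{sys}
\hat H_\mu u=O(h^\infty)
\end{equation}
that are bounded by a power of $1/h$. Put $p_\mu=\det H_\mu$. The curve $C_\mu=p_\mu^{-1}(0)$ is the \emph{dispersion relation}. At a point $z_0\in C_0$, with $n=\dim\ker H_0(z_0)$, we assume:
\begin{itemize}
\item[(H1)] For some vector $v$, the Hermitian form $dH_0(z_0)v$ is positive definite on $\ker H_0(z_0)$.
\item[(H2)] The Taylor series of $p_0$ at $z_0$ has no multiple factor.
\end{itemize}
We shall see that $C_0$ is then locally a union of $n$ smooth branches with contacts of finite order. For $n=1$ the hypotheses say that $dp_0(z_0)\neq0$. At the crossings of \cite{CV}, $n=2$ and $p_0$ has a non-degenerate saddle. Both hypotheses then hold, since a $2\times2$ Hermitian matrix with positive determinant is definite.

Under (H1) and (H2) we prove the following, modulo $O(h^\infty)$ and uniformly in $\mu$.
\begin{itemize}
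\item Near $z_0$, the system is equivalent to an explicit polynomial system with finitely many parameters (Theorem \ref{nf}).
\item A branch of extremal slope obeys a Landau-Zener formula (Theorem \ref{lz}).
\item Global solutions are determined by the scattering matrices of these models and by Bohr-Sommerfeld phases $\mathbf S\sim\sum h^kS_k(\mu)$ with smooth coefficients (Theorem \ref{glob}).
\item $S_0$ is a regularized action (Theorem \ref{s0}), and $S_1(0)$ is a Berry phase plus a Maslov term (Theorem \ref{s1}).
\end{itemize}
The scattering matrices of the models play the role of special functions, and we do not claim closed forms for all their entries. Exponentially small effects, such as those in \cite{Wa}, lie below our remainders.

The use of versal deformations in semi-classical analysis goes back, for scalar equations, to \cite{CV2}. The corresponding holomorphic versality theorem is due to Garay \cite{Ga}; see also \cite{Si} for analytic differential equations. Uniformity in $\mu$ requires a $C^\infty$ statement for matrices, which formal series in $\mu$ cannot provide. Malgrange's theorem does not apply directly, because the linearized equation is a differential equation. Lemma \ref{div} overcomes this difficulty.

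A \emph{symbol} is a function of $h$ and other variables with an expansion $\sum h^kb_k$, valid with all derivatives, locally uniformly. We use Weyl quantization, the bracket $\{f,g\}=f_\xi g_x-f_xg_\xi=X_fg$, and the standard calculus of $\Psi$DOs and Fourier integral operators (FIOs) with parameters \cite{Ho,Zw}.

\section{The local normal form}

\subsection{Statement}

Let $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$, where the $\lambda_j$ are distinct real polynomials vanishing at $0$. Let $m_{jk}$ be the order of vanishing of $\lambda_j-\lambda_k$ at $0$, and put $d_j=\sum_{k<j}m_{jk}$. Let $\E$ be the real vector space of Hermitian polynomial matrices $a(x)$ with
\[
\deg a_{jk}\le m_{jk}-1\quad(j\ne k),\qquad \deg a_{jj}\le d_j-2 .
\]
A negative bound means that the entry is zero. Thus $\dim\E=3\sum_{j<k}m_{jk}-n+1$. The \emph{model} is
\[
M_a=\Lambda+a,\qquad P_a=\xi-M_a(x),\qquad \hat P_a=hD_x-M_a(x).
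\]

\begin{theo}\label{nf}
Assume (H1) and (H2) at $z_0$. There are a matrix $\Lambda$ as above, with $\lambda_1=0$, and the following objects, smooth in $\mu$:
\begin{itemize}
\item canonical transformations $\chi_\mu$ with $\chi_0(0)=z_0$ and $d\chi_0(0)\pa_\xi=v$, and microlocally unitary FIOs $U_\mu$ quantizing them;
\item elliptic $N\times N$ matrices of $\Psi$DOs $\hat G_\mu$;
\item an $\E$-valued symbol $a(\mu,h)\sim\sum h^ka_k(\mu)$ with $a_0(0)=0$;
\end{itemize}
such that
\begin{equation}\label{nfeq}
\hat G_\mu^*U_\mu^*\hat H_\mu U_\mu\hat G_\mu=
\begin{pmatrix}\hat P_{a(\mu,h)}&0\\0&\hat Q_\mu\end{pmatrix}+O(h^\infty)
\end{equation}
with $\hat Q_\mu$ elliptic. This holds microlocally in a fixed neighbourhood of $0$, uniformly for $\mu$ in a fixed neighbourhood of $0$. The branches may be numbered in any order.

If $n=2$, or if $n\le4$ and all $m_{jk}=1$, one can take $\lambda_j=s_jx^m$ with distinct $s_j$ and $m=m_{12}$.
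\end{theo}

We call these last two cases \emph{homogeneous}.

\begin{rem}
For two branches with a contact of order $m$, the model is
\[
M_a=\begin{pmatrix}0&\overline{\beta(x)}\\ \beta(x)&sx^m+\alpha(x)\end{pmatrix},
\qquad\deg\beta\le m-1,\quad\deg\alpha\le m-2 .
\]
For $m=1$ this is the normal form used in \cite{CV}, up to a linear canonical map and a constant gauge. For three or four transversal branches, $M_a$ is affine in $x$. The multistate Landau-Zener model is therefore a normal form to all orders in those cases.
\end{rem}

\begin{rem}\label{first}
Let $G_\mu$ be the principal symbol of $\hat G_\mu$, and put $u_j=G_0(0)\e_j$ for $j\le n$. These vectors form a basis of $\ker H_0(z_0)$, orthonormal for $dH_0(z_0)v$. Differentiate the principal symbol of (\ref{nfeq}) in $\mu$ at the origin. The derivatives of $G_\mu$ do not contribute to the first block, and we get
\[
a_0(\mu)|_{x=0}=-\big(u_j^*H_\mu(z_0)u_k\big)_{j,k}+dP_0(0)w+O(|\mu|^2),
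\]
where the vector $w$ is linear in $\mu$. The matrix $dP_0(0)w$ is diagonal. It is scalar if all the branches are tangent.
\end{rem}

\subsection{The linearized equation}

Fix $\Lambda$, and fix $r>0$ such that no $\lambda_j-\lambda_k$ has a complex zero with $0<|x|\le2r$. For $f=\sum_{k<n}f_k(x)\xi^k$ and a matrix $K(x)$, put
\[
L_a(f,K)=\frac{d}{dx}\big[f(x,M_a(x))\big]+i[K,M_a].
\]

\begin{lemm}\label{div}
There is $\epsilon>0$ with the following property. Every smooth Hermitian matrix $R(x,y)$, where $x\in\R$ and $y$ is a parameter, can be written
\begin{equation}\label{diveq}
R=L_a(f,K)+c\qquad\text{for }|x|<r,\ |a|<\epsilon .
\end{equation}
Here the $f_k(x,y,a)$ are real, $K(x,y,a)$ is Hermitian, $c(y,a)\in\E$, and all are smooth. They are obtained by applying to $R(\cdot,y)$ a linear map independent of $y$.
\end{lemm}

The dyadic splitting and the choice of contours below are borrowed from Mather's proof of the division theorem; see \cite[\S7.5]{Ho}.

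\begin{proof}
For real $x$ we have $L_a(f,K)^*=L_a(\bar f,K^*)$. So it suffices to find complex $f$, $K$ and $c\in\E\otimes\C$, and then to take Hermitian parts.

\emph{Step 1: holomorphic data on a fixed disc.} Let $\mathcal O$ be the Banach space of bounded holomorphic functions on $|x|<2r$, and $\mathcal O^1$ the space of those with bounded derivative. Consider
\[
(\mathcal O^1)^n\times M_n(\mathcal O)\times(\E\otimes\C)\to M_n(\mathcal O),
\qquad (f,K,c)\mapsto L_a(f,K)+c .
\]
For $a=0$, the off-diagonal equations are $R_{jk}=i(\lambda_k-\lambda_j)K_{jk}+c_{jk}$. Taylor's formula solves them. The diagonal equations are $R_{jj}=\frac{d}{dx}f(x,\lambda_j)+c_{jj}$. Write $f=\sum_jg_j(x)\prod_{k<j}(\xi-\lambda_k)$. Once $g_1,\dots,g_{j-1}$ are known, the $j$-th equation prescribes
\[
(\pi_jg_j)'+c_{jj},\qquad\text{where }\pi_j=\prod_{k<j}(\lambda_j-\lambda_k).
\]
Take for $c_{jj}$ the Taylor polynomial of degree $d_j-2$ of the prescribed function. The primitive of the remainder that vanishes at $0$ is $O(x^{d_j})$, so it is divisible by $\pi_j$ in $\mathcal O^1$.

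This gives a bounded right inverse at $a=0$. A Neumann series gives one for $|a|\le2\epsilon$, smooth in $a$. We also take $\epsilon$ so small that the discriminant $\Delta_a(x)$ of $M_a(x)$ satisfies $|\Delta_a(r)|\ge c_0>0$ for these $a$. Let $\kappa$ bound the degree of $\Delta_a$.

\emph{Step 2: holomorphic data on a thin strip.} Let $0<\delta\le1$, and let $R$ be holomorphic and bounded on $|\mathrm{Im}\,x|\le\delta$. We construct a solution, linear in $R$, whose $C^k$ norms in $(x,a)$ are at most $C_k\delta^{-N_k}\sup|R|$. We call such bounds \emph{tame}.

Fix $a^*$ with $|a^*|\le\epsilon$. There is $\delta'\in[\delta/2,\delta]$ such that the segments $\Gamma_\pm=[-3r,3r]\pm i\delta'$ are at distance at least $\delta/(4\kappa+4)$ from the roots $w_i$ of $\Delta_{a^*}$. For $w\in\Gamma_\pm$,
\[
\frac{|\Delta_{a^*}(w)|}{|\Delta_{a^*}(r)|}\ \ge\ \prod_i\frac{|w-w_i|}{|w-w_i|+|w-r|}\ \ge\ c_1\delta^\kappa .
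\]
Hence $|\Delta_a|\ge c_2\delta^\kappa$ on $\Gamma_\pm$ whenever $|a-a^*|\le c_3\delta^\kappa$. The constants do not depend on $a^*$ or $\delta$.

Let $\Gamma$ be one of the two segments. For $w\in\Gamma$ and $a$ in this ball, $M_a(w)$ has simple eigenvalues $\ell_j$, with projectors $\Pi_j$. The gaps are bounded below by a power of $\delta$. So all derivatives of $\ell_j$ and $\Pi_j$ are bounded by powers of $1/\delta$.

On $\Gamma$ the equation is solved by one integration. Let $\varphi_j$ be the primitive of $\mathrm{tr}(\Pi_jR)$ that vanishes at the left end. Let $f^\Gamma(w,\cdot)$ be the Lagrange polynomial with value $\varphi_j$ at $\ell_j$, so that $f^\Gamma(w,M_a)=\sum\varphi_j\Pi_j$. Since $\Pi_j\Pi_k'\Pi_j=0$ for all $j,k$, the matrix $R^\sharp=R-(\sum\varphi_k\Pi_k)'$ satisfies $\Pi_jR^\sharp\Pi_j=0$. Therefore
\[
R=L_a(f^\Gamma,K^\Gamma)\ \text{ on }\Gamma,\qquad
K^\Gamma=\sum_{j\ne k}\frac{\Pi_jR^\sharp\Pi_k}{i(\ell_k-\ell_j)} .
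\]

We return to the real axis with the Cauchy transform $\mathcal C_\Gamma g(x)=\frac1{2\pi i}\int_\Gamma\frac{g(w)}{w-x}dw$. If $q$ is a polynomial, $q\,\mathcal C_\Gamma g-\mathcal C_\Gamma(qg)$ is a polynomial. Also, $(\mathcal C_\Gamma g)'-\mathcal C_\Gamma(g')$ is a sum of two simple poles at the ends of $\Gamma$, which lie outside $|x|<3r$. It follows that
\[
\mathcal C_\Gamma R-L_a(\mathcal C_\Gamma f^\Gamma,\mathcal C_\Gamma K^\Gamma)
\]
extends from the real axis to an element of $M_n(\mathcal O)$. This element and its $a$-derivatives have tame bounds. So do $\mathcal C_\Gamma f^\Gamma$ and $\mathcal C_\Gamma K^\Gamma$ on the real axis, where $|w-x|\ge\delta/2$.

By Cauchy's formula on the rectangle between $\Gamma_-$ and $\Gamma_+$, the matrix $R$ equals $\mathcal C_{\Gamma_-}R-\mathcal C_{\Gamma_+}R$ plus two integrals over the vertical sides. These two integrals also belong to $M_n(\mathcal O)$. Step 1 handles all the terms in $M_n(\mathcal O)$, and we obtain a tame solution for $|a-a^*|\le c_3\delta^\kappa$.

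Finally we glue these solutions with a partition of unity in $a$, subordinate to a grid of mesh comparable to $\delta^\kappa$. This is allowed because $L_a$ contains no $a$-derivative. The bounds remain tame.

\emph{Step 3: smooth data.} Multiply $R$ by a fixed cutoff equal to $1$ on $[-r,r]$. Take a Littlewood-Paley decomposition $R=\sum_{l\ge0}R_l$ in $x$, with $R_l$ of frequency at most $2^{l+1}$. Each $R_l$ is entire. On the strip of width $\delta=2^{-l}$ it is $O(\delta^\infty)$, together with its $y$-derivatives, locally uniformly in $y$. The series of the solutions given by Step 2 therefore converges in $C^\infty$.
\end{proof}

Let $\I_a$ be the set of matrices $B^*P_a+P_aB$, with $B$ smooth in all variables.

\begin{lemm}\label{hom}
Every smooth Hermitian matrix $R(x,\xi,y)$, supported in a fixed compact set in $(x,\xi)$, satisfies
\[
R\equiv\{P_a,f\}+c\pmod{\I_a}\qquad\text{for }|x|<r,\ |a|<\epsilon .
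\]
Here $f$ is real and scalar, and $c(y,a)\in\E$. The data $f,c,B$ are smooth and depend linearly on $R(\cdot,y)$.
\end{lemm}

\begin{proof}
A Hermitian matrix of the form $B_1P_a+P_aB_2$ belongs to $\I_a$: take $B=(B_1^*+B_2)/2$. So we may compute modulo all matrices of this form. Apply Fourier inversion in $\xi$ and the identity
\[
e^{i\tau\xi}-e^{i\tau M_a}=i\tau\int_0^1e^{i\tau(s\xi+(1-s)M_a)}ds\;P_a .
\]
Since $M_a$ is Hermitian, the derivatives of these exponentials grow polynomially in $\tau$. Hence $R$ is congruent to a smooth Hermitian matrix independent of $\xi$. We apply Lemma \ref{div} to that matrix, counting $a$ among the parameters.

It remains to see that $L_a(f,K)\equiv\{P_a,f\}$. We have $[K,M_a]=[P_a,K]\equiv0$. Moreover $\{P_a,f\}=f_x+M_a'f_\xi$, while $\xi^k\equiv M_a^k$ and
\[
k\xi^{k-1}M_a'\equiv\sum_{i+j=k-1}M_a^iM_a'M_a^j=(M_a^k)' . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{nf}}

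We need the ordinary versality theorem, which ignores the symplectic form. We recall its standard proof.

\begin{lemm}\label{mather}
Let $F_\mu(z)$ be a germ of a smooth family of Hermitian matrices, and $\mathcal F$ a finite-dimensional space of Hermitian germs in $z$. Suppose that every Hermitian germ in $z$ has the form $XF_0+B^*F_0+F_0B+c$, with $X$ a vector field and $c\in\mathcal F$. Then
\[
G_\mu^*(F_\mu\circ\psi_\mu)G_\mu=F_0-b(\mu)
\]
for smooth families of diffeomorphisms $\psi_\mu$, matrices $G_\mu$ and elements $b(\mu)\in\mathcal F$, with $\psi_0=\mathrm{id}$, $G_0=\Id$ and $b(0)=0$. If $X=0$ suffices in the hypothesis, one can take $\psi_\mu=\mathrm{id}$.
\end{lemm}

\begin{proof}
Put $F=F_\mu-b$ with $b\in\mathcal F$. Consider the module of Hermitian germs in $(z,\mu,b)$ modulo the $XF+B^*F+FB$. It is finitely generated over $C^\infty_{z,\mu,b}$, and $\mathcal F$ spans its quotient by the ideal $(\mu,b)$. By Malgrange's preparation theorem \cite[Ch.~IV]{GG}, $\mathcal F$ generates it over $C^\infty_{\mu,b}$. Thus
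\[
\pa_{\mu_i}F+X_iF+B_i^*F+FB_i=c_i(\mu,b)\in\mathcal F .
\]
For small $\mu$ and $0\le s\le1$, solve
\[
\dot b=\sum\mu_ic_i,\qquad\dot\psi=\sum\mu_iX_i\circ\psi,\qquad\dot G=\sum\mu_i(B_i\circ\psi)G,
\]
with coefficients evaluated at $(s\mu,b(s))$. Take $b=0$ at $s=1$, and $\psi=\mathrm{id}$, $G=\Id$ at $s=0$. Then $G^*((F_{s\mu}-b)\circ\psi)G$ does not depend on $s$, which is the claim.
\end{proof}

\emph{Step 1: the principal symbol at $\mu=0$.} Choose affine symplectic coordinates with $z_0=0$ and $v=\pa_\xi$. A smooth unitary gauge, built from a spectral projector, splits off an invertible block of $H_\mu$. We discard this block until Step 3, so that $H_0(0)=0$ and $\pa_\xi H_0(0)>0$.

After a further gauge, $H_0(0,\xi)=\xi\,\Id$. Apply Lemma \ref{mather} with variable $\xi$, parameter $x$, $X=0$, and $\mathcal F$ the constant matrices. It reduces $H_0$ to $\xi-A(x)$, with $A$ Hermitian and $A(0)=0$. (This symmetric preparation theorem is also in \cite{De}.)

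The discriminant of $A$ is not flat. Otherwise the Taylor series of $\det(\xi-A)$ would have a multiple factor, against (H2). Hence a smooth unitary gauge diagonalizes $A$, as in \cite{AKML}. Indeed, if $n\ge2$, divide the trace-free part of $A$ by the largest possible power of $x$. The value at $0$ is then not scalar, so the matrix splits smoothly into smaller blocks, and one concludes by induction. We now have $H_0=\diag(\xi-\lambda_j(x))$, with smooth $\lambda_j$ and finite contact orders. The map $(x,\xi)\mapsto(x,\xi+\lambda_1(x))$ reduces us to $\lambda_1=0$.

We make $\lambda_2,\dots,\lambda_n$ polynomial in turn. Put
\[
\nu_2=d_2+1,\qquad\nu_3=d_3,\qquad\nu_j=d_j-1\quad(j\ge4).
\]
Then $\nu_j>m_{jk}$ for $k<j$. Let $g=O(x^{\nu_j})$ be $\lambda_j$ minus its Taylor polynomial of degree $\nu_j-1$, and let $\lambda^s=\lambda_j-sg$. The time-dependent Hamiltonian
\[
f_s=\Big(\int_0^xg\Big)\prod_{k<j}\frac{\xi-\lambda_k}{\lambda^s-\lambda_k}
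\]
is smooth. It vanishes at the origin to order at least $\nu_j-d_j+j\ge3$, so its flow is tangent to the identity there. The flow preserves the graphs of $\lambda_k$ for $k<j$. By the Hamilton-Jacobi equation it carries the graph of $\lambda_j$ to that of $\lambda^s$. The other branches remain graphs, and contact orders do not change.

At the end, each diagonal entry is a positive multiple of $\xi-\lambda_j(x)$, where $\lambda_j$ is now a polynomial of degree less than $\nu_j$. A diagonal gauge gives $H_0=P_0$. For $n=2$ we have $\nu_2=m+1$. For transversal branches we have $\nu_2=\nu_3=\nu_4=2$. This proves the last assertion of the theorem.

\emph{Step 2: the principal symbol for small $\mu$.} Lemma \ref{hom} at $a=0$ is the hypothesis of Lemma \ref{mather} with $\mathcal F=\E$. So $H_\mu\circ\psi_\mu$ is gauge equivalent to $P_{b(\mu)}$. Let $\omega$ be the symplectic form and write $\psi_\mu^*\omega=(1+g_\mu)\omega$, with $g_0=0$. We remove $g_\mu$ by Moser's method, staying inside the polynomial family. Put
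\[
\rho_s=1+sg_\mu,\qquad Y=-\Big(\int_0^\xi g_\mu\,d\xi\Big)\pa_\xi,\qquad Z_s=\rho_s^{-1}(Y-X_f).
\]
For any function $f$ depending on $s$, the Lie derivative of $\rho_s\omega$ along $Z_s$ is $-g_\mu\omega$. So the flow $\theta_s$ of $Z_s$ satisfies $\theta_s^*(\rho_s\omega)=\omega$. We look for $f$ and $\dot a\in\E$, smooth in $(s,\mu,a)$, such that $Z_sP_a-\dot a\in\I_a$. This condition reads
\begin{equation}\label{moser}
YP_a+\{P_a,f\}-\rho_s\dot a\in\I_a .
\end{equation}
Let $(E_i)_{i\ge1}$ be a basis of $\E$. Near the origin, Lemma \ref{hom} gives
\[
YP_a\equiv\{P_a,f_0\}+c_0,\qquad sg_\mu E_i\equiv\{P_a,f_i\}+c_i,
\]
with all data vanishing at $\mu=0$. For small $\mu$, the equation $\sum t_i(E_i+c_i)=c_0$ has a unique smooth solution $(t_i)$. Then $\dot a=\sum t_iE_i$ and $f=-f_0+\sum t_if_i$ solve (\ref{moser}), and both are $O(|\mu|)$.

Integrate $\dot a$ on $[0,1]$ with the final value $a^{(1)}=b(\mu)$. Then integrate the flow and the gauge as in Lemma \ref{mather}. We find that $P_{b(\mu)}\circ\theta_1$ is gauge equivalent to $P_{a^{(0)}}$. The map $\psi_\mu\circ\theta_1$ is canonical. Composing it with the map of Step 1 gives $\chi_\mu$, and we set $a_0(\mu)=a^{(0)}$.

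\emph{Step 3: lower order terms.} Quantize $\chi_\mu$ and the gauge. By Egorov's theorem, (\ref{nfeq}) holds modulo $O(h)$. Since the second block is elliptic, a triangular gauge equal to $\Id+O(h)$ removes the off-diagonal blocks modulo $O(h^\infty)$.

Suppose that the first block has Weyl symbol $P_{a_0+\dots+h^{k-1}a_{k-1}}+h^kR+O(h^{k+1})$, with $k\ge1$. Lemma \ref{hom} at $a=a_0(\mu)$ gives
\[
R=\{P_{a_0},f\}+B^*P_{a_0}+P_{a_0}B+c .
\]
The gauge with symbol $e^{-ih^{k-1}f}(\Id-h^kB)$ replaces $R$ by $c$, and we put $a_k=-c$. The numbers $r$ and $\epsilon$ do not depend on $R$. So one cutoff, one neighbourhood of the origin and one neighbourhood of $\mu=0$ serve for all $k$. Borel summation ends the proof. \qed

\section{The local scattering matrix of the model}

\subsection{Definition}

Choose $\xi_0$, and shrink $r$ and the range of $a$, so that (\ref{nfeq}) holds near the box $|x|\le3r$, $|\xi|\le\xi_0$, and $\|M_a(x)\|<\xi_0/2$ there. For $r\le|x|\le2r$, the matrix $M_a$ has simple eigenvalues $\ell_j=(M_a)_{jj}+O(|a|^2)$. Their graphs form $n$ \emph{incoming} arcs, over $x<0$, and $n$ \emph{outgoing} arcs, over $x>0$.

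\begin{defi}\label{adm}
Two unitary fundamental matrices $W^\pm(x,a,h)$ of $\hat P_aW=0$ are \emph{admissible} if, on $r\le\pm x\le2r$, their columns are WKB functions
\[
W_j^\pm=e^{i\phi_j^\pm(x,a)/h}w_j^\pm(x,a,h)+O(h^\infty),
\]
where $w_j^\pm$ is a symbol equal to $\e_j$ at $a=0$, $h=0$, and
\[
\pa_x\phi_j^\pm=\ell_j,\qquad\phi_j^\pm=\int_0^x(M_a)_{jj}+O(|a|^2).
\]
The \emph{local scattering matrix} is the unitary matrix $T(a,h)=(W^+)^{-1}W^-$.
\end{defi}

Admissible bases exist by the adiabatic theorem to all orders. For instance, one can take $\phi_j^\pm=\int_0^{\pm r}(M_a)_{jj}+\int_{\pm r}^x\ell_j$. The matrix $T$ depends only on the model and on this choice.

\begin{lemm}\label{loc}
Every microlocal solution of $\hat P_au=O(h^\infty)$ in the box is, over $|x|<2r$, microlocally equal to $W^-\alpha^{\rm in}=W^+\alpha^{\rm out}$, where $\alpha^{\rm out}=T\alpha^{\rm in}$. The vector $\alpha^{\rm in}$ is unique modulo $O(h^\infty)$.
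\end{lemm}

\begin{proof}
Put $\tilde u=\theta_1(hD)\theta_2(x)u$, where $\theta_1(\xi)\theta_2(x)$ is supported in the box and equals $1$ near $|x|\le2r$, $|\xi|\le\xi_0/2$. The symbol $P_a$ is elliptic where $\theta_1'\ne0$. Hence $\hat P_a\tilde u=O(h^\infty)$ on $[-2r,2r]$. The propagator is unitary, so Duhamel's formula shows that $\tilde u$ is an exact solution up to $O(h^\infty)$. The coefficient $\alpha_j^{\rm in}$ can be read on the $j$-th incoming arc.
\end{proof}

\subsection{The homogeneous cases}

Here $h$ can be scaled out. For $|x|\ge r$, the matrix $x^{-m}M_a$ is analytic in $y=1/x$, has simple spectrum, and is diagonal at $y=0$. So $\ell_j$ has a unique primitive of the form
\[
\phi_j=(\text{polynomial without constant term})+\rho_j(a)\log|x|+O(1/x).
\]
The usual recursive diagonalization applies uniformly in $y$. It gives a unitary symbol $V(y,a,h)$, equal to $\Id$ at $y=0$, and real symbols $g_j(y,a,h)$ such that
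\[
V^*\hat P_aV=hD-\diag(\ell_j+hx^{-2}g_j)+O(h^\infty x^{-2}).
\]
The remainder is integrable. So there are unique solutions $W_j^\pm=e^{i\phi_j/h}(\e_j+o(1))$ as $x\to\pm\infty$, and they are WKB functions on $\pm x\ge r$. They are admissible, because they are explicit at $a=0$, and $\phi_j$ depends linearly on $\ell_j=(M_a)_{jj}+O(|a|^2)$.

For $h=1$, the same conditions at infinity define a matrix $\mathbb T(a)$ for every $a\in\E$ for which the coefficients of $x^m$ on the diagonal of $M_a$ are distinct. It is smooth in $a$, since for large $|x|$ the recursion leaves a remainder $O(|x|^{-\infty})$.

\begin{lemm}\label{scale}
Put $\tau=h^{1/(m+1)}$, $\tilde a(x)=\tau^{-m}a(\tau x)$ and $\rho=\diag(\rho_j(\tilde a))$. Then
\[
T(a,h)=\tau^{-i\rho}\,\mathbb T(\tilde a)\,\tau^{i\rho}.
\]
\end{lemm}

\begin{proof}
The substitution $x\mapsto\tau x$ turns $\hat P_a$ into $\tau^m(D-M_{\tilde a})$. Moreover $\phi_j(\tau x,a)/h=\phi_j(x,\tilde a)+\rho_j(\tilde a)\log\tau$. Hence $W^\pm(\tau x,a,h)=W^\pm(x,\tilde a,1)\tau^{i\rho}$.
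\end{proof}

\subsection{A Landau-Zener formula}

We return to a general model with $n\geq2$. Call the first branch \emph{extremal} if the slopes $s_k=\lambda_k'(0)$, $k\ge2$, are all positive or all negative. The other branches may be tangent to each other.

\begin{theo}\label{lz}
If the first branch is extremal, there is a symbol $\gamma(\mu,h)\ge0$ such that, uniformly for small $\mu$,
\[
|T_{11}(a(\mu,h),h)|=e^{-\pi\gamma(\mu,h)/h}+O(h^\infty).
\]
Its principal part is
\[
\gamma_0(\mu)=\sum_{k=2}^n\frac{|u_k^*H_\mu(z_0)u_1|^2}{|s_k|}+O(|\mu|^3).
\]
\end{theo}

For affine matrices this is the formula of Brundobler and Elser \cite{BE}. The idea of going around the crossing in the complex plane is Landau's, and it is used for that formula in \cite{Sh}. Theorem \ref{nf} makes it available for $C^\infty$ systems.

\begin{proof}
By complex conjugation we may assume $s_k>0$. Modulo $O(h^\infty)$, $|T_{11}|$ depends neither on the admissible bases nor on $r$. We take $r$ small, and then $a$ small. Since $m_{1k}=1$,
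\[
M_a=\begin{pmatrix}0&\beta^*\\ \beta&M^\flat(x)\end{pmatrix}
\]
with a constant vector $\beta$. The block $M^\flat$ is invertible on the complex annulus $r/2\le|x|\le2r$.

\emph{A WKB solution on the annulus.} The Riccati equation
\[
hD\eta=\beta+M^\flat\eta-(\beta^*\eta)\eta
\]
has a formal solution in powers of $h$, with coefficients holomorphic on the annulus and vanishing for $\beta=0$. The first one comes from the implicit function theorem and the others from a linear recursion. Let $\eta$ be a Borel sum, formed with cutoffs in $h$ only. Then $\eta_k=-\beta_k/\lambda_k+O(|\beta|(|a|+h))$. With $\ell=\beta^*\eta$ and $\zeta=\binom1\eta$, we have $hD\zeta+\ell\zeta=M_a\zeta+O(h^\infty)$.

Write $g^\dagger(x)=g(\bar x)^*$. Since $M_a^\dagger=M_a$, we get $\ell^\dagger-\ell=hD\log(\zeta^\dagger\zeta)+O(h^\infty)$. Put
\[
\ell^\natural=\tfrac12(\ell+\ell^\dagger),\qquad w=(\zeta^\dagger\zeta)^{-1/2}\zeta .
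\]
Then $w^\dagger w=1$. Up to a constant factor and a relative error $O(h^\infty)$, $e^{\frac ih\int\ell}\zeta$ equals $e^{\frac ih\int\ell^\natural}w$. The Laurent coefficients of $\ell^\natural$ are real. Let $-\gamma$ be the coefficient of $1/x$. Then
\begin{equation}\label{gam}
\gamma=\sum_{k\geq2}|\beta_k|^2/s_k+O\big(|\beta|^2(|a|+h)\big)\ge0 .
\end{equation}

\emph{Exact solutions.} Write an exact solution as $e^{\frac ih\int\ell}\big(y_1\zeta+\binom0{y}\big)$. The system becomes
\[
hDy_1=\beta^*y,\qquad hDy=(M^\flat-\eta\beta^*-\ell)y+O(h^\infty)y_1 .
\]
The matrix in parentheses is $x\,\diag(s_k)+O(r^2)+O_r(|a|)$. Follow at unit speed either of the segments from $r(-1+i)$ to $-r$ and to $ir$. On both, $\mathrm{Im}(x\dot x)=r$. So $i\dot x$ times this matrix has negative Hermitian part, and the homogeneous equation for $y$ is contracting. Starting from $y_1=1$, $y=0$, Duhamel's formula gives $y=O(h^\infty)$ and $y_1=1+O(h^\infty)$ on both segments.

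We have found an entire solution $\Psi_-$ with
\[
\Psi_-(x)=e^{\frac ih\int_{-r}^x\ell^\natural}(w+O(h^\infty))\quad\text{at }x=-r\text{ and }x=ir .
\]
The opposite segments give an entire solution $\Psi_+$ with
\[
\Psi_+(x)=e^{\frac ih\int_{r}^x\ell^\natural}(w+O(h^\infty))\quad\text{at }x=r\text{ and }x=-ir .
\]
On the real axis, $\Psi_\pm$ equals $W_1^\pm$ up to a unimodular factor and $O(h^\infty)$. So $|T_{11}|=|\Psi_+^\dagger\Psi_-|+O(h^\infty)$. The function $\Psi_+^\dagger\Psi_-$ is constant on $\C$. At $x=ir$ it equals
\[
\exp\Big(\frac ih\int_{-r}^r\ell^\natural\Big)(1+O(h^\infty)),
\]
with the integral taken along the upper half circle. The imaginary part of this integral is $\pi\gamma$. We conclude by substituting $a=a(\mu,h)$ and using (\ref{gam}) and Remark \ref{first}.
\end{proof}

\section{Singular Bohr-Sommerfeld phases}

\subsection{The graph}

From now on (H1) and (H2) hold along the part of $C_0$ under study. The points with $n\ge2$ are isolated, and we call them \emph{vertices}. Regular points may be added as vertices, with $W^\pm=T=1$. An \emph{edge} is an arc joining two consecutive vertices.

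We orient each edge by the Hamiltonian field of the eigenvalue of $H_0$ that vanishes on it. Gauges and canonical maps preserve this orientation, and in the model it is that of increasing $x$.

At each vertex $z$ we fix a normal form and admissible bases. We write $T_z(\mu,h)$ for the local scattering matrix evaluated at $a(\mu,h)$. The images of the $W_j^\pm$ by $U_\mu\hat G_\mu$ give, for each edge $e$, a solution $W_e^{\rm out}$ of (\ref{sys}) near its origin and a solution $W_e^{\rm in}$ near its end.

\subsection{Definition of the phases}

\begin{lemm}\label{edge}
The solution $W_e^{\rm out}$ extends uniquely along the arc of $C_\mu$ close to $e$. Near the end of this arc it equals $e^{i\mathbf S_e(\mu,h)/h}W_e^{\rm in}$ modulo $O(h^\infty)$, where $\mathbf S_e$ is a real symbol.
\end{lemm}

\begin{proof}
Apply Theorem \ref{nf} and Lemma \ref{loc} with $n=1$. Near a regular point, the solutions are the multiples of one Lagrangian (WKB-Maslov) state, which is smooth in $\mu$ and has non-zero principal symbol. The ratio of two such states is $e^{iS(\mu)/h}$ times an elliptic symbol, with $S$ real and smooth. A finite covering of the arc gives the extension and a factor of this form.

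To see that the factor has modulus $1+O(h^\infty)$, we use the flux, or microlocal Wronskian, of \cite{HS}. Let $u$ be a solution near an oriented subarc. Let $\Theta$ be a matrix $\Psi$DO equal to $0$ near the origin of the subarc and to $\Id$ near its end. Put $J(u)=\frac ih\langle\hat H_\mu\Theta u,u\rangle$, keeping only the part of $\hat H_\mu\Theta u$ that is microlocalized inside the subarc.

Changing $\Theta$ changes $\Theta u$ by a function $u'$ microlocalized inside the subarc, and $\langle\hat H_\mu u',u\rangle=\langle u',\hat H_\mu u\rangle=O(h^\infty)$. So $J$ is independent of $\Theta$, and constant along the arc, modulo $O(h^\infty)$. It is also invariant under the transformation (\ref{nfeq}), which only conjugates $\Theta$. In the model, the choice $\Theta=\theta(x)$ gives $J(W_j^\pm)=\int\theta'|W_j^\pm|^2=1$. Thus $W_e^{\rm out}$ and $W_e^{\rm in}$ have the same flux.
\end{proof}

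\begin{defi}
The \emph{Bohr-Sommerfeld phase} of a cycle $c$ of the graph is
\[
\mathbf S_c=\sum_{e\in c}\pm\mathbf S_e\sim\sum_{k\ge0}h^kS_k(\mu),
\]
with the sign $+$ when $c$ follows the orientation of $e$. The term $S_1$ is defined modulo $2\pi$.
\end{defi}

\begin{theo}\label{glob}
Consider finitely many vertices and some of the edges joining them. Uniformly for small $\mu$, and modulo $O(h^\infty)$, the microlocal solutions of (\ref{sys}) near this graph correspond bijectively to the solutions, polynomially bounded in $1/h$, of
\begin{equation}\label{lin}
\alpha_z^{\rm out}=T_z(\mu,h)\,\alpha_z^{\rm in}\ \text{ at each vertex},\qquad
\alpha_e^{\rm in}=e^{i\mathbf S_e(\mu,h)/h}\alpha_e^{\rm out}\ \text{ on each edge}.
\end{equation}
Here $\alpha_e^{\rm out}$ and $\alpha_e^{\rm in}$ are the components attached to $e$ at its origin and at its end.
\end{theo}

\begin{proof}
In the normal form, the component of a solution in the elliptic block is $O(h^\infty)$. So Lemmas \ref{loc} and \ref{edge} give (\ref{lin}), and show that the coefficients determine the solution. Conversely, (\ref{lin}) says that the local solutions agree on overlaps. A microlocal partition of unity glues them.
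\end{proof}

All the unknowns at a vertex may be multiplied by a common phase. This removes the $\mathbf S_e$ along a maximal tree, so only the cycle phases $\mathbf S_c$ enter the interferences.

\section{The classical term $S_0$}

Consider a family of curves near a vertex. A \emph{marking} is a choice of a primitive of $\xi\,dx$ on each of the $2n$ arcs, up to a common constant. A canonical map $\psi$ carries a marking $\phi$ to $(\phi+F)\circ\psi^{-1}$, where $dF=\psi^*(\xi\,dx)-\xi\,dx$. The phases $\phi_j^\pm(\cdot,a_0(\mu))$ mark the model curve. Let $\Phi_z$ be the marking of $C_\mu$ obtained from them by $\chi_\mu$.

For each passage of $c$ through a vertex $z$, choose points $z'$ and $z''$ on the arcs of $C_\mu$ by which $c$ arrives and leaves. Let $c_\mu$ be the union of the arcs of $C_\mu$ going from each $z''$ to the next $z'$.

\begin{theo}\label{s0}
\emph{(i)} For all small $\mu$,
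\[
S_0(\mu)=\int_{c_\mu}\xi\,dx+\sum_z\big(\Phi_z(z'')-\Phi_z(z')\big).
\]
\emph{(ii)} Fix the map $\chi_0$ at each vertex; it is constructed from $C_0$ and $v$ alone. There are admissible bases, depending only on the models, for which the Taylor series of $S_0$ at $\mu=0$ depends only on the family $p_\mu$, up to a non-vanishing factor.
\end{theo}

\begin{proof}
(i) The phase of a Lagrangian state is a primitive of $\xi\,dx$ on its curve. By stationary phase, an FIO acts on these primitives as its canonical map acts on markings. The $\Psi$DO $\hat G_\mu$ and the difference $a(\mu,h)-a_0(\mu)$ affect only the amplitudes. So the leading term of $\mathbf S_e$ is the initial value of the primitive, plus $\int\xi\,dx$, minus the final value. We sum over the edges.

(ii) Put $q_0=\det P_0$. We shall mark every deformation of $\{q_0=0\}$, modulo flat functions of the parameter. The rule will be compatible with non-vanishing factors, with substitutions of parameters, and with canonical maps that are the identity at $\mu=0$.

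\emph{A scalar family.} On the $j$-th branch, $\{q_0,f\}=\pa_\xi q_0\cdot\frac d{dx}f(x,\lambda_j)$. A germ that vanishes on all branches is divisible by $q_0$. So, by Lagrange interpolation, the space of germs $\{q_0,f\}+gq_0$ contains all germs vanishing to sufficiently high order. Choose polynomials $g_i$ forming a basis of a complement, and put $q_b=q_0+\sum b_ig_i$.

Mark the curves $q_b=0$ smoothly in $b$, viewing the primitives as functions of $x$. At $b=0$ take $\int_0^x\lambda_j$. The terms linear in $b$ are primitives of rational functions. We choose them without constant term in their expansion at $0$ in powers of $x$ and $\log|x|$.

\emph{The rule.} Let $p_\mu$ be a deformation of $q_0$, and let $k\ge1$. The choice of the $g_i$ and an induction on the degree in $\mu$ give
\[
p_\mu\circ\psi_\mu=e_\mu\,q_{b(\mu)}+O(|\mu|^{k+1}),
\]
with $\psi_\mu$ canonical, $\psi_0=\mathrm{id}$, $b(0)=0$ and $e_\mu\ne0$. We transport the marking of $q_{b(\mu)}$ by $\psi_\mu$.

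The result is independent of the choices, modulo $O(|\mu|^{k+1})$. Indeed, two choices give a canonical map $\vartheta$ with $q_{b'}\circ\vartheta=e\,q_b+O(|\mu|^{k+1})$. Suppose that $\vartheta-\mathrm{id}$ and $b'-b$ are $O(|\mu|^l)$, with $1\le l\le k$. The term of degree $l$ of $\vartheta$ is a Hamiltonian field $X_f$. In degree $l$ we find that
\[
\{f,q_0\}+\sum_i(b_i'-b_i)\,g_i
\]
is divisible by $q_0$. Hence $b'-b=O(|\mu|^{l+1})$, and $f$ is constant on each branch. So $f=\text{const}+gq_0$. The flow of the Hamiltonian $g\,q_{b(\mu)}$ preserves the curve $q_{b(\mu)}=0$ and its markings, because the Hamiltonian vanishes on this curve. Composing $\vartheta$ with the time $-1$ map raises $l$ by one. After $k$ steps the independence is proved, and the three compatibilities follow from it.

\emph{Admissibility.} Apply the rule to the family $\det P_a$. Write the linear part of $\psi_a$ as $X_f$, with $f(0)=0$. By the Hamilton-Jacobi equation, the transport subtracts $f(x,\lambda_j(x))$ from the linear part of the primitives. This linear part thus has no constant term. Its derivative is $a_{jj}$, so it equals $\int_0^xa_{jj}$, as Definition \ref{adm} requires. By Borel's lemma we can multiply any admissible $W_j^\pm$ by factors $e^{ic_j^\pm(a)/h}$, with $c_j^\pm=O(|a|^2)$, so that their phases follow the rule to infinite order.

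With these bases, $\chi_0^{-1}$ carries $\Phi_z$ to the marking that the rule assigns to $p_\mu\circ\chi_0$. Now (ii) follows from (i).
\end{proof}

\section{The subprincipal term $S_1$}

In this section $\mu=0$, and the admissible bases are arbitrary.

Let $\mathbb P$ be the circle of lines through the origin of the $(x,\xi)$ plane. The Maslov bundle of a curve is the pull-back, by the tangent line, of a flat line bundle $\mathcal K$ on $\mathbb P$. It is trivialized by the position representation over non-vertical lines, and by the momentum representation over non-horizontal lines. The transition factor is $e^{\pm i\pi/4}$, according to the sign of the slope. So the holonomy of one counterclockwise circuit of $\mathbb P$ is $e^{i\pi/2}$.

Along an edge, the principal symbol of a solution is the product of a positive half-density, a parallel unit section of $\mathcal K$, and a unit section $\sigma$ of the line bundle $L=\ker H_0$. The transport equation says that $\sigma$ is parallel for a unitary connection $\nabla$ on $L$ \cite{EW}. For (\ref{adia}) this is Berry's connection.

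\begin{lemm}\label{ext}
Near a vertex, $W_j^+$ and $W_j^-$ have the same leading term
\[
Z_j=\exp\Big(\frac ih\int_0^x\lambda_j+i\int_0^x\big(a_1(0)\big)_{jj}\Big)\e_j .
\]
Consequently $L$ and its parallel sections extend smoothly through the vertex along the $j$-th branch, with fibre $\C u_j$ at the vertex.
\end{lemm}

\begin{proof}
We have $a(0,h)=ha_1(0)+O(h^2)$. So Definition \ref{adm} gives $W_j^\pm=Z_j+O(h)$ on $r\le\pm x\le2r$. Since $Z_j$ solves the transport equation of the model, this persists on compact subsets of $0<\pm x\le2r$. Finally, $U_0\hat G_0Z_j$ is a Lagrangian state on the whole branch, and its symbol at the vertex is a non-zero multiple of $u_j$.
\end{proof}

\begin{defi}
Suppose that $c$ passes from the branch $j$ to the branch $k$ at a vertex.
\begin{itemize}
\item Identify the two fibres of $L$ by $u_j/|u_j|\mapsto u_k/|u_k|$. With these identifications, let $e^{iS^\nabla(c)}$ be the holonomy of $\nabla$ along $c$.
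\item Join the two tangent lines by a path in $\mathbb P\setminus\{\R v\}$. With these paths, the tangent line of $c$ describes a loop in $\mathbb P$. Let $m(c)\in\mathbb Z$ be its counterclockwise degree.
\end{itemize}
\end{defi}

\begin{theo}\label{s1}
We have $S_1(0)=S^\nabla(c)+m(c)\dfrac\pi2$ modulo $2\pi$.
\end{theo}

\begin{proof}
We first compare the symbols of the states $U_0\hat G_0Z_j$ at the vertex. Write $U_0$ as an oscillatory integral, and apply it to $e^{i\phi/h}$ with $\phi(0)=\phi'(0)=0$ and $\phi''(0)=s$. By stationary phase, the symbol of the image at the vertex is the product of three factors. They are a constant independent of $\phi$, a positive number, and $e^{i\pi\,\mathrm{sgn}/4}$, where $\mathrm{sgn}$ is the signature of a Hessian depending only on $s$.

This Hessian is non-degenerate as long as the image of the line of slope $s$ is not vertical. Its signature is then locally constant in $s$. The same holds in the momentum representation when the image line is not horizontal. As $s$ runs over $\R$, the image line runs over $\mathbb P\setminus\{\R v\}$. So these phase factors define a single parallel section $\kappa$ of $\mathcal K$ over that interval.

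The amplitude of $Z_j$ at $x=0$ is $\e_j$. Up to a positive half-density, the symbol of $U_0\hat G_0Z_j$ at the vertex is therefore $u_j/|u_j|$ times the value of $\kappa$ on the tangent line of the branch $j$.

By Lemma \ref{ext}, these are the values at the vertices of the symbols of $W_e^{\rm out}$ and $W_e^{\rm in}$. The factor $e^{iS_{e,1}(0)}$, where $S_{e,1}$ is the coefficient of $h$ in $\mathbf S_e$, compares the parallel transport of the first value with the second. The product of these factors along $c$ is the holonomy of $L$ times the holonomy of $\mathcal K$ along the loop in $\mathbb P$. The latter is $e^{im(c)\pi/2}$.
\end{proof}

\begin{rem}
The index in \cite{CV} has half-integer contributions from the vertices. There, one branch of the model is vertical, and its solutions are normalized through their Fourier transforms. With our bases the corresponding factors $e^{\pm i\pi/4}$ are part of $T$.
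\end{rem}

\section{Application 1: the adiabatic scattering matrix}

\subsection{A uniform product formula}

Consider (\ref{adia}), and assume that the discriminant of $A_0$ vanishes only at interior times $t_1<\dots<t_q$, each to finite order. By Step 1 of the proof of Theorem \ref{nf}, the eigenvalues $E_1,\dots,E_N$ of $A_0$ can be labelled smoothly, and their contacts have finite order. So $H_\mu=\xi-A_\mu(t)$ satisfies (H2), and it satisfies (H1) with $v=\pa_\xi$.

We count all points of $C_0$ above $t_l$ as vertices. Let $\mathbf T_l(\mu,h)$ be the direct sum of their local scattering matrices, indexed by the labels $1,\dots,N$. At each end of the interval, take the basis formed by the amplitudes of the normalized WKB solutions. Let $\mathcal S_{\mu,h}$ be the matrix of the propagator in these bases.

\begin{coro}\label{prod}
Uniformly for $\mu$ in a fixed neighbourhood of $0$,
\[
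\mathcal S_{\mu,h}=\mathbf D_q\mathbf T_q\mathbf D_{q-1}\cdots\mathbf D_1\mathbf T_1\mathbf D_0+O(h^\infty),
\]
where $\mathbf D_l=\diag(e^{i\mathbf S_{l,j}(\mu,h)/h})$ and the $\mathbf S_{l,j}$ are real symbols. Their sums along cycles satisfy Theorems \ref{s0} and \ref{s1}, with $m(c)=0$.
\end{coro}

\begin{proof}
An exact solution of norm $1$ is a microlocal solution, so its coefficients satisfy (\ref{lin}). Near the ends of the interval it is a combination of WKB solutions, modulo $O(h^\infty)$. The proof of Lemma \ref{edge} applies to the outer arcs and gives $\mathbf D_0$ and $\mathbf D_q$. The loops in $\mathbb P$ avoid the vertical line, so $m(c)=0$.
\end{proof}

Here the $u_j$ are orthonormal eigenvectors of $A_0(t_l)$, and $d\chi_0(0)$ preserves differences of slopes. Suppose that $E_1$ has strictly the largest, or strictly the smallest, slope among $n$ eigenvalues meeting at $t_l$. Then Theorem \ref{lz} applies, with
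\[
\gamma_0(\mu)=\sum_{k=2}^n\frac{|u_k^*A_\mu(t_l)u_1|^2}{|E_k'(t_l)-E_1'(t_l)|}+O(|\mu|^3).
\]

\subsection{The critical regime of a tangential crossing}

Take the Hamiltonian of \cite{HW} on a compact interval, in the form
\[
A_\varepsilon(t)=\begin{pmatrix}-V(t)&\varepsilon\\ \varepsilon&V(t)\end{pmatrix}.
\]
Corollary \ref{prod} and Lemma \ref{scale} cover any finite set of interior zeros of $V$ of finite orders, for all small $(\varepsilon,h)$. We spell out the regime left open in \cite{HW}, for one zero.

\begin{coro}
Suppose that $V$ vanishes only at the interior point $0$, with $V=\sigma t^m+O(t^{m+1})$ and $\sigma\ne0$. Let $\varepsilon=\kappa h^{m/(m+1)}$. Uniformly for bounded $\kappa$,
\[
|(\mathcal S_{\varepsilon,h})_{jk}|^2\sim\sum_{l\ge0}\mathcal P_{jk,l}(\kappa)\,h^{l/(m+1)},
\]
with smooth coefficients. The $\mathcal P_{jk,0}(\kappa)$ are the transition probabilities from $-\infty$ to $+\infty$ of
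\[
D_xW=\begin{pmatrix}0&\kappa\\ \kappa&2\sigma x^m\end{pmatrix}W .
\]
\end{coro}

\begin{proof}
The construction of the normal form gives $\lambda_2=2\sigma x^m$, and we may take $u_j=\e_j$. We have $a_{11}=0$, and also $a_{22}=0$ if $m=1$. So Remark \ref{first} gives
\[
a_0(\varepsilon)|_{x=0}=\begin{pmatrix}0&\varepsilon\\ \varepsilon&0\end{pmatrix}+O(\varepsilon^2).
\]
Choose the Borel sum $a(\varepsilon,h)$ smooth up to $h=0$; it vanishes at $(0,0)$. With $\varepsilon=\kappa\tau^m$ and $h=\tau^{m+1}$, the polynomial $\tilde a$ of Lemma \ref{scale} is then smooth in $(\kappa,\tau)$. At $\tau=0$ it equals $\left(\begin{smallmatrix}0&\kappa\\ \kappa&0\end{smallmatrix}\right)$. By Corollary \ref{prod}, $|\mathcal S_{jk}|^2=|\mathbb T_{jk}(\tilde a)|^2+O(h^\infty)$. Taylor's formula in $\tau$ gives the result.
\end{proof}

\section{Application 2: quantization rules}

Let $\hat K_\nu=-h^2\frac{d^2}{dx^2}+V_\nu(x)$, with $V_\nu$ Hermitian and smooth in $(x,\nu)$. Fix an energy $E_0$ and assume:
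\begin{itemize}
\item the lowest eigenvalue of $V_\nu(x)$ tends to $+\infty$ as $|x|\to\infty$, uniformly in $\nu$;
\item the discriminant of $V_0$ has only zeros of finite order;
\item $V_0'(x)$ is definite on $\ker(V_0(x)-E_0)$ whenever this space is not zero.
\end{itemize}
In contrast with \cite{CV}, multiplicities and contact orders are arbitrary, and $E_0$ may be a multiple eigenvalue of $V_0(x)$.

Put $\mu=(\nu,E-E_0)$ and $\hat H_\mu=\hat K_\nu-E$. Hypothesis (H1) holds with $v=\pm\pa_\xi$ where $\xi\ne0$, and with $v=\pm\pa_x$ where $\xi=0$. Moreover $p_0=\prod_j(\xi^2+v_j(x)-E_0)$, where the eigenvalues $v_j$ of $V_0$ are smooth and their differences are not flat. The vanishing factors have non-zero differentials and define distinct formal curves, so (H2) holds.

The curve $C_0$ is compact. Adding a vertex on each smooth closed component makes it a finite graph. On the space of vectors indexed by its edges, define the unitary matrix
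\[
\mathcal U(\mu,h)=\Big(\bigoplus_zT_z(\mu,h)\Big)\,\diag\big(e^{i\mathbf S_e(\mu,h)/h}\big).
\]

\begin{coro}
Let $\mu=\mu(h)$ be any function with values in a small fixed neighbourhood of $0$. Then
\[
\mathrm{dist}\big(E,\mathrm{Spec}\,\hat K_\nu\big)=O(h^\infty)
\quad\Longleftrightarrow\quad
\det\big(\Id-\mathcal U(\mu,h)\big)=O(h^\infty).
\]
\end{coro}

\begin{proof}
The matrix $\mathcal U$ is unitary and of fixed size. So the condition on the right means that $\mathcal U\alpha=\alpha+O(h^\infty)$ for some unit vector $\alpha$. By Theorem \ref{glob}, such a vector gives a compactly supported quasimode whose norm is bounded below. The spectral theorem then gives the condition on the left.

Conversely, take a normalized eigenfunction with eigenvalue $E+O(h^\infty)$. By the elliptic and Agmon estimates \cite{Zw}, it is microlocalized on $C_\mu$. Its coefficients solve (\ref{lin}). Their norm is bounded below, because they control its $L^2$ norm.
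\end{proof}

\end{document}
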